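\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\PP}{{\mathcal P}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\zz}{\mathbb{Z}_3}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\begin{document}
\title{A short proof of the genus bound for $\zz$-flow-critical graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dvo\v{r}\'ak and Mohar proved that a $\zz$-flow-critical graph with $n$ vertices and Euler genus $g$ has at most
$(5n+5g-8)/2$ edges, even when a boundary is prescribed. We give a short self-contained proof, based on uncrossing
with respect to a submodular potential. The same construction shows that equality forces the graph to be planar
and the boundary to be zero.
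\end{abstract}

\section{Overview}

The minimal obstructions to $3$-colorability are the $4$-critical graphs, and Kostochka and Yancey~\cite{KY,KY4}
showed that such a graph on $n$ vertices has at least $(5n-2)/3$ edges. By a theorem of Tutte~\cite{Tutte},
$3$-colorability of a connected plane graph is equivalent to the existence of a nowhere-zero $\zz$-flow in its dual.
In the plane, their result therefore limits the density of the minimal obstructions to such flows. This note concerns the extension
of that limit to other surfaces.

Our graphs are finite, may have parallel edges, and are loopless unless stated otherwise.
Given a function $\beta:V(G)\to\zz$, a \emph{$\beta$-orientation} of $G$ is an orientation in which
$\deg^+(v)-\deg^-(v)\equiv\beta(v)\pmod 3$ for each vertex $v$. We call $\beta$ a \emph{boundary} for $G$ if
it sums to zero on each component. As the non-zero elements of $\zz$ are $\pm1$, a $\beta$-orientation is the same
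thing as a nowhere-zero $\zz$-flow with boundary $\beta$.

Suppose that $\PP$ partitions $V(G)$ into sets inducing connected subgraphs. The \emph{contraction} $G/\PP$ arises
by deleting the edges inside the parts and shrinking each part to a vertex. The function $\beta/\PP$ gives this vertex the
sum of $\beta$ over the part. When all parts other than $S$ are singletons, we write $G/S$ and $\beta/S$.
For a connected graph $G$ with a boundary $\beta$, the pair $(G,\beta)$ is \emph{flow-critical} if $G$ has no
$\beta$-orientation, while each contraction $G/\PP$ with fewer vertices has a $(\beta/\PP)$-orientation.
If this holds with $\beta=0$, then $G$ is \emph{$\zz$-flow-critical}.

Li et al.~\cite{Li} conjectured that $\zz$-flow-critical graphs on $n\ge7$ vertices have at most $3n-8$ edges,
which would be tight, and proved the bound $4n-10$. Following a partial result of \'Arnad\'ottir et al.~\cite{ADL},
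a recent preprint of Jafari~\cite{Jafari} lowers this to $3n-7$. In the opposite direction, Dvo\v{r}\'ak and Norin~\cite{DN}
showed that these graphs have at least $5n/3$ edges. When the Euler genus $g(G)$ is small compared to $n$, the following
upper bound is stronger. It is the main result of~\cite{DM}, stated in its general form with a boundary.

\begin{theorem}[Dvo\v{r}\'ak and Mohar~\cite{DM}]\label{thm-main}
Every flow-critical pair $(G,\beta)$ satisfies
$$|E(G)|\le\frac{5|V(G)|+5g(G)-8}{2}.$$
\end{theorem}

They also determined when the bound is attained.

\begin{theorem}[Dvo\v{r}\'ak and Mohar~\cite{DM}]\label{thm-equal}
If equality holds in Theorem~\ref{thm-main}, then $G$ is planar and $\beta=0$.
\end{theorem}

By Tutte's duality, an extremal graph other than $K_2$ is thus dual to a plane $4$-critical graph $H$ with
$3|E(H)|=5|V(H)|-2$. Kostochka and Yancey~\cite[Theorem~6]{KYBrooks} proved that every $4$-critical graph satisfying this equation
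is a $4$-Ore graph, and this gives the description of the extremal graphs in the form stated in~\cite[Theorem~3.1]{DM}.

The only earlier proof of Theorem~\ref{thm-main} known to us is the original one. It carries the description of the extremal graphs through
the induction. For this it relies on both the bound and the characterization of Kostochka and Yancey, on several lemmas about
duals of $4$-Ore graphs, and on separate reductions for small edge-cuts, vertices of degree three, copies of $K_4$,
and adjacent triangles. Our proof has just one reduction. It needs no information about the extremal graphs and no result on coloring, so the
planar case is proved along with the rest.

We keep three ingredients of~\cite{DM}: the numerical form of the potential, which goes back to~\cite{KY,KY4},
the idea of splitting off two edges of a triangle, and a count of triangular faces. The new step is to
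measure all subgraphs against the faces of one fixed drawing, and to uncross the outcomes of two different splittings
in the same triangle. Fixing the faces makes the potential submodular, as it is in the coloring setting~\cite{KYBrooks}.

Section~\ref{sec-prelim} introduces the reduction and the potential. Theorem~\ref{thm-main} is proved in Section~\ref{sec-main}.
Theorem~\ref{thm-equal} is deduced afterwards, in Section~\ref{sec-equal}.

\section{Preliminaries}\label{sec-prelim}

\subsection{Flow-critical and reduced graphs}

A connected graph is \emph{$\zz$-connected}~\cite{JLPT} if it has a $\beta$-orientation for each boundary $\beta$.
A graph is \emph{reduced} if none of its subgraphs with at least two vertices is $\zz$-connected.
Two parallel edges form a $\zz$-connected graph, so reduced graphs are simple. The next fact is standard; see~\cite{Lai,Li}.

\begin{observation}\label{obs-extend}
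Let $K$ be a $\zz$-connected subgraph of $G$ with vertex set $S$. If $G/S$ has a $(\beta/S)$-orientation,
then $G$ has a $\beta$-orientation. In particular, if $(G,\beta)$ is flow-critical, then $G$ is reduced.
\end{observation}
\begin{proof}
Copy the orientation from $G/S$, and orient the edges of $G[S]$ that are not in $K$ arbitrarily. What remains of $\beta$
vanishes outside $S$ and sums to zero on $S$. It can therefore be supplied by an orientation of $K$.
\end{proof}

Here is our reduction. Splitting off edges to create a contractible subgraph is a familiar device,
used for example in~\cite{CL,DM}.

\begin{lemma}\label{lemma-split}
Let $vxy$ be a triangle in a reduced graph $G$. There is a set $S\subseteq V(G)\setminus\{v\}$ such that $G[S]$ is connected
and the following claims hold for $J=(G-\{vx,vy\})/S$.
\begin{itemize}
\item[\rm(a)] $S$ contains $x$, $y$, and all their common neighbors other than $v$.
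\item[\rm(b)] $J$ is reduced.
\item[\rm(c)] If $J$ has a $(\beta/S)$-orientation, then $G$ has a $\beta$-orientation.
\end{itemize}
\end{lemma}
\begin{proof}
Form $G'$ from $G$ by replacing $vx$ and $vy$ with a second edge between $x$ and $y$.
Let $S$ be a maximal set containing $x$ and $y$ for which $G'[S]$ is $\zz$-connected; the set $\{x,y\}$ is a candidate.
A direction of the new edge can be simulated by directing the path $xvy$. Hence if $v$ were in $S$, then $G[S]$ would be
$\zz$-connected, which is impossible. So $v\notin S$, the graph $G[S]$ is connected, and $J=G'/S$.
The same simulation and Observation~\ref{obs-extend} give (c).

Suppose that $K\subseteq J$ is $\zz$-connected and has at least two vertices. Since $G$ is reduced, $K$ contains the vertex $s$
that replaces $S$. Put $S'=S\cup(V(K)\setminus\{s\})$. Contracting $S$ and then $V(K)$ turns $G'[S']$ into a single vertex,
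so $G'[S']$ is $\zz$-connected by two applications of Observation~\ref{obs-extend}. This contradicts the maximality of $S$
and proves (b). In particular $J$ is simple, which implies (a).
\end{proof}

\subsection{Genus and the potential}

We regard sets of edges as vectors over $\mathbb{Z}_2$. A set of edges is \emph{even} if each vertex is incident with an even
number of its members. A \emph{face space} of $G$ is a vector space $\FF$ of even subsets of $E(G)$ that is also the cut space
of some graph $D$ with edge set $E(G)$, where $D$ may have loops. This is a one-sided version of Whitney's abstract duality~\cite{Whitney}.
Identifying vertices from different components of $D$ preserves its cut space. We can thus always take $D$ to be connected,
and then $\dim\FF=|V(D)|-1$.

For $X\subseteq E(G)$, let $\FF_X=\{C\in\FF:C\subseteq X\}$. The \emph{potential} of $X$ is
$$p(X)=3|X|-5\dim\FF_X,$$
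and we abbreviate $p(E(G))$ to $p(G)$. Topology enters only through the following observation.

\begin{observation}\label{obs-euler}
A connected graph $G$ has a face space of dimension $|E(G)|-|V(G)|+1-g(G)$. For this face space,
$$p(G)=5|V(G)|-2|E(G)|+5g(G)-5.$$
\end{observation}
\begin{proof}
Take a $2-$cell drawing of $G$ in a surface of Euler genus $g(G)$ (see~\cite{MT}), and let $D$ be its dual, which is connected.
The cut around a vertex of $D$ consists of the edges used exactly once by a closed facial walk, so it is even in $G$.
These cuts generate the cut space of $D$, whose dimension $|V(D)|-1$ is given by Euler's formula.
\end{proof}

Face spaces are inherited by subgraphs and contractions. A subgraph with edge set $X$ inherits $\FF_X$, the cut space of
the graph obtained from $D$ by contracting the edges outside $X$ and keeping loops. Its potential is $p(X)$.
If $Y$ is the set of edges inside the parts of $\PP$, then $G/\PP$ inherits $\{C\setminus Y:C\in\FF\}$.
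This is the cut space of $D-Y$, and its members are even in $G/\PP$. Potentials of subgraphs and contractions always refer to
the inherited spaces.

\begin{observation}\label{obs-pot}
Let $G$ be a graph with a face space $\FF$, and let $X,Y\subseteq E(G)$.
\begin{itemize}
\item[\rm(a)] The potential is submodular: $p(X\cap Y)+p(X\cup Y)\le p(X)+p(Y)$.
\item[\rm(b)] For $e\in X$ we have $p(X\setminus\{e\})\le p(X)+2$, with equality if $e$ lies in a member of $\FF_X$.
\item[\rm(c)] If $G/\PP$ is a contraction and $Y$ is the set of edges inside the parts of $\PP$, then $p(G/\PP)=p(G)-p(Y)$.
\end{itemize}
\end{observation}
\begin{proof}
For (a), note that $\FF_X\cap\FF_Y=\FF_{X\cap Y}$ and $\FF_X+\FF_Y\subseteq\FF_{X\cup Y}$.
For (b), avoiding $e$ is a single linear condition on $\FF_X$, and it is non-trivial when some member contains $e$.
For (c), the linear map $C\mapsto C\setminus Y$ on $\FF$ has kernel $\FF_Y$.
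\end{proof}

The next lemma is the face count of~\cite{DM}, adapted to face spaces.

\begin{lemma}\label{lemma-triangles}
Let $G$ be a simple graph with a face space $\FF$, and let $H\subseteq E(G)$ satisfy $|H|\ge2$ and $p(H)\le3$.
Then some triangle $T\in\FF_H$ has two edges that each lie in a triangle contained in $H$ and different from $T$.
\end{lemma}
\begin{proof}
Let $D$ be a connected graph with edge set $H$ and cut space $\FF_H$, and put $N=|V(D)|$. The assumption on $p(H)$ says that
\begin{equation}\label{eq-count}
3|H|\le5N-2,
\end{equation}
and in particular $N\ge2$. For $x\in V(D)$, the set $C_x$ of non-loop edges at $x$ is non-empty and even in $G$.
As $G$ is simple, either $C_x$ is a triangle, in which case we call $x$ \emph{small}, or $|C_x|\ge4$.
Let $t$ be the number of small vertices, and let $s$ be the sum of $|C_x|$ over the other vertices, so that $s\ge4(N-t)$.

If every small vertex had at least two edges to vertices that are not small, then $s\ge2t$, and
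$$6|H|\ge9t+\tfrac12s+\tfrac52s\ge9t+t+10(N-t)=10N,$$
contrary to (\ref{eq-count}). Hence some small vertex $x$ has two edges in $C_x$ leading to small vertices $x_1$ and $x_2$,
possibly equal. If $C_{x_i}=C_x$, then $N=2$ by the connectedness of $D$, and (\ref{eq-count}) fails because $|H|\ge3$.
We can therefore take $T=C_x$.
\end{proof}

\section{The density of reduced graphs}\label{sec-main}

The graph in a flow-critical pair has at least one edge. By Observations~\ref{obs-extend} and~\ref{obs-euler},
Theorem~\ref{thm-main} is thus a special case of the following statement.

\begin{theorem}\label{thm-pot}
If $G$ is a reduced graph with at least one edge, then $p(G)\ge3$ for every face space of $G$.
\end{theorem}

We first record what happens when the triangle from Lemma~\ref{lemma-triangles} is split in two ways.

\begin{lemma}\label{lemma-two}
Let $G$ be a reduced graph with a face space $\FF$, and let $H\subseteq E(G)$ be inclusionwise minimal subject to $|H|\ge2$ and $p(H)\le3$.
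Then two applications of Lemma~\ref{lemma-split} give intersecting sets $S_1,S_2$ and reduced graphs $J_1,J_2$ such that
the sets $B_i=E(G[S_i])$ satisfy the following for $i\in\{1,2\}$:
\begin{itemize}
\item[\rm(i)] $3\le|B_i|<|E(G)|$ and $1\le|E(J_i)|<|E(G)|$,
\item[\rm(ii)] $p(J_i)\le p(G)-p(B_i)+4$,
\item[\rm(iii)] $p(B_i\cup H)<p(B_i)$, and
\item[\rm(iv)] $p(B_1\cup B_2)=p(B_1\cup B_2\cup\{e\})+2$ for some edge $e$.
\end{itemize}
\end{lemma}
\begin{proof}
By Lemma~\ref{lemma-triangles}, $H$ contains a triangle $T=zu_1u_2$ belonging to $\FF$, and triangles $T_1=zu_1w_1$ and $T_2=zu_2w_2$
different from $T$ (possibly $w_1=w_2$). Let $e=u_1u_2$. Obtain $S_i$ and $J_i$ by applying Lemma~\ref{lemma-split} to $T$ with $v=u_{3-i}$.
Then $z,u_i,w_i\in S_i$ and $u_{3-i}\notin S_i$. Consequently $T_i\subseteq B_i$ and $e\notin B_i$, and the edge $u_{3-i}w_{3-i}$
survives in $J_i$ while $e$ does not. This proves (i).

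Since $J_i$ arises from $G/S_i$ by deleting two edges, (ii) follows from Observation~\ref{obs-pot}(b) and (c).
The set $B_i\cap H$ contains $T_i$ and misses the edge $e\in H$, so $p(B_i\cap H)>3\ge p(H)$ by the minimality of $H$. Submodularity now gives (iii).
Finally, $e\in T\subseteq B_1\cup B_2\cup\{e\}$ and $T\in\FF$, so (iv) holds by Observation~\ref{obs-pot}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-pot}]
Choose a counterexample $G$, together with its face space, so that $E=E(G)$ is as small as possible. Subgraphs of $G$ are reduced, and thus
\begin{equation}\label{eq-min}
p(E)\le2,\qquad\text{and}\qquad p(X)\ge3\ \text{ whenever }\emptyset\ne X\subsetneq E.
\end{equation}
A single edge has potential $3$, so $|E|\ge2$, and we can choose $H$ as in Lemma~\ref{lemma-two} and apply that lemma.
By (i), (ii), and the minimality of $G$,
$$3\le p(J_i)\le p(E)-p(B_i)+4\le2-3+4.$$
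Hence $p(E)=2$ and $p(B_1)=p(B_2)=3$. Since $B_1$ is a proper subset of $E$ with at least two edges and potential $3$,
the minimality of $H$ implies that $H\ne E$.

By (iii), $p(B_i\cup H)\le2$, and so $B_i\cup H=E$ by (\ref{eq-min}). Both $B_1$ and $B_2$ therefore contain the non-empty set $E\setminus H$.
Thus $p(B_1\cap B_2)\ge3$, and submodularity gives $p(B_1\cup B_2)\le3$. Now (iv) yields
$p(B_1\cup B_2\cup\{e\})\le1$. This is a contradiction, since every non-empty subset of $E$ has potential at least $2$.
\end{proof}

\section{Graphs attaining the bound}\label{sec-equal}

Let $G$ be a graph with edge set $E$ and a face space $\FF$. For $X\subseteq E$, let $\CC_X$ be the space of all even subsets of $X$,
and let $\gamma(X)=\dim\CC_X-\dim\FF_X$. This is the dimension of the image of $\CC_X$ in $\CC_E/\FF$, so $\gamma$ is non-decreasing.
If $X$ is the edge set of a subgraph with $n$ vertices and $k$ components, then $\dim\CC_X=|X|-n+k$, and hence
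\begin{equation}\label{eq-gamma}
p(X)=5(n-k)-2|X|+5\gamma(X).
\end{equation}
For the face space of Observation~\ref{obs-euler} we have $\gamma(E)=g(G)$. Theorem~\ref{thm-equal} therefore follows from the next result.

\begin{theorem}\label{thm-tight}
Let $G$ be a reduced graph with a face space such that $p(G)=3$. Then $\gamma(E(G))=0$, and $G$ has a $\beta$-orientation for every non-zero boundary $\beta$.
\end{theorem}
\begin{proof}
We use induction on the size of $E=E(G)$. The case of one edge is immediate. If $|E|\ge2$, choose $H$ as in Lemma~\ref{lemma-two} and apply that lemma.
Put $S=S_1\cap S_2$ and $I=B_1\cap B_2=E(G[S])$.

By Theorem~\ref{thm-pot}, every non-empty subset of $E$ has potential at least $3$, and so does $J_i$.
Thus (iii) gives $p(B_i)\ge4$, and then (ii) forces
$$p(B_i)=4\qquad\text{and}\qquad p(J_i)=3.$$
Moreover, $p(B_1\cup B_2)\ge5$ by (iv), and so $p(I)\le3$ by submodularity. Hence either $I=\emptyset$ or $p(I)=3$.
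The induction hypothesis applies to $J_1$ and $J_2$, and also to $G[S]$ unless $I=\emptyset$. In either case, $\gamma(I)=0$ and $p(I)\ge0$.

Let $G$, $J_i$, and $G[S]$ have $k$, $k_i$, and $c$ components, respectively; note that $k_i\ge k$ and $c\ge1$.
We have $|V(G)|=|V(J_i)|+|S_i|-1$ and $|E|=|E(J_i)|+|B_i|+2$. Applying (\ref{eq-gamma}) to $G$, to $G[S_i]$, and to $J_i$ (whose $\gamma$-term vanishes), we obtain
$$0=p(G)-p(B_i)-p(J_i)+4=5(k_i-k)+5\bigl(\gamma(E)-\gamma(B_i)\bigr).$$
It follows that $k_i=k$ and $\gamma(B_i)=\gamma(E)$, and by monotonicity also $\gamma(B_1\cup B_2)=\gamma(E)$.
Next, apply (\ref{eq-gamma}) to $G[S]$ and to the connected graphs $G[S_1]$, $G[S_2]$, and $G[S_1]\cup G[S_2]$:
$$5(c-1)+5\gamma(E)=p(B_1)+p(B_2)-p(B_1\cup B_2)-p(I)\le3.$$
Therefore $\gamma(E)=0$ and $G[S]$ is connected.

Now let $\beta$ be a non-zero boundary for $G$. Since $k_i=k$, the function $\beta/S_i$ is a boundary for $J_i$.
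If it is non-zero for some $i$, we are done by the induction hypothesis and Lemma~\ref{lemma-split}(c).
We may thus assume that $\beta$ vanishes outside $S$. Then $|S|\ge2$, and so $I\ne\emptyset$.

Starting from $G/S$, keep contracting the vertex sets of $\zz$-connected subgraphs until a reduced contraction $G/\PP$ is reached.
The set $Y$ of edges inside the parts of $\PP$ contains $I$, and thus $p(G/\PP)=3-p(Y)\le0$.
By Theorem~\ref{thm-pot}, $G/\PP$ has no edges. Repeated use of Observation~\ref{obs-extend} now gives a $0$-orientation of $G/S$.

We finish with a reversal argument from~\cite{DM}. Viewed in $G-I$, this orientation is a $\delta$-orientation for some function $\delta$
that vanishes outside $S$ and sums to zero. Reversing all its edges replaces $\delta$ by $-\delta$. As $\beta\ne-\beta$, we can assume that $\delta\ne\beta$.
Then $\beta-\delta$ restricts to a non-zero boundary for $G[S]$. By the induction hypothesis it is realized by an orientation of $I$,
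and the two orientations together form a $\beta$-orientation of $G$.
\end{proof}

\section{Concluding remarks}

The potential in~\cite{DM} is $5|V(G)|-2|E(G)|+5g(G)$, with the genus minimized separately for each graph that occurs in the argument.
This function is not submodular on subgraphs. For distinct edges $e$ and $e'$ of $K_5$, the graphs $K_5-e$ and $K_5-e'$ and their
intersection are planar, but their union is not. This is why we fix a face space at the outset. Doing so also replaces the topological
lemma of~\cite{DM} on the genus of a contraction by the rank-nullity identity in Observation~\ref{obs-pot}(c).

For a plane graph and the cut space of its dual, Theorem~\ref{thm-pot} gives the bound of Kostochka and Yancey for planar $4$-critical graphs.
We do not obtain their bound for all $4$-critical graphs. Nor do we improve the coefficient of $g(G)$ in Theorem~\ref{thm-main},
whose optimal value is asked for in~\cite{DM}.

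\end{document}
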